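\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Dd}{\Delta_d}
\newcommand{\sD}{\sqrt{\Delta_d}}
\newcommand{\les}{\lesssim}
\newcommand{\mm}{\mathfrak m}
\newcommand{\B}{\dot B}
\newcommand{\F}{\dot F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\HS}{H^p_{S_{\Delta_d}}(\mathbb Z)}
\newcommand{\Hmol}{H^p_{\Delta_d,{\rm mol},M,\epsilon}(\mathbb Z)}

\begin{document}

\title[Function spaces of the discrete Laplacian: a short proof]{A short proof that the Hardy, Besov and Triebel--Lizorkin spaces of the discrete Laplacian are the classical ones}
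\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dd$ be the discrete Laplacian on $\ZZ$. Bui and Duong proved that the Hardy, Besov and Triebel--Lizorkin spaces built from $\Dd$ are the classical spaces on $\ZZ$. We give a short proof of this theorem in the full range of parameters. It uses only elementary Fourier series and the Fefferman--Stein maximal inequality. As applications, we recover their bounds for spectral multipliers and Riesz transforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main theorem}

Give $\ZZ$ the counting measure and write $\|\cdot\|_p$ for the quasi-norm of $\ell^p=\ell^p(\ZZ)$. The classical Hardy spaces on $\ZZ$ are studied in \cite{BC,KS,Ko}, and the classical Besov and Triebel--Lizorkin spaces in \cite{Sun,Torres}. A second family of spaces can be built from the discrete Laplacian
\[
\Dd f(n)=2f(n)-f(n+1)-f(n-1).
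\]
Almeida, Betancor and Rodr\'iguez-Mesa \cite{ABM} showed that the vertical square function of $e^{-t\Dd}$ maps $H^p(\ZZ)$ into $\ell^p$. Bui and Duong then identified the two families \cite[Theorems 3.6, 3.14 and 4.18]{BD}. Their result is as follows; the spaces are defined in Sections 3 and 4.

\begin{theorem}\label{main}
The following identities hold with equivalent quasi-norms.
\begin{enumerate}[\rm (a)]
\item For $0<p\le1$, $\epsilon>0$ and every integer $M>\frac12(\frac1p-1)$,
\[
H^p(\ZZ)=\HS=\Hmol.
\]
\item For $\alpha\in\mathbb R$ and $0<p,q\le\infty$, with $p<\infty$ in the second identity,
\[
\B^\alpha_{p,q}(\ZZ)=\B^{\alpha,\Dd}_{p,q}(\ZZ),\qquad \F^\alpha_{p,q}(\ZZ)=\F^{\alpha,\Dd}_{p,q}(\ZZ).
\]
\end{enumerate}
\end{theorem}

The proof in \cite{BD} starts from a series of heat kernel estimates in real and complex time. It then uses the atomic decomposition of tent spaces, the molecular theory of $H^p(\ZZ)$, and decompositions of both families of Besov and Triebel--Lizorkin spaces. We know of no other proof; the recent paper \cite{BBC} refers to the same argument for the Hardy spaces. The proof below assumes none of these results. We describe its parts together with the earlier ideas on which they rest.

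\begin{enumerate}
\item \textit{Hardy spaces:} We prove one cycle of three inclusions, using a single heat kernel bound.
\begin{itemize}
\item An atom is an iterated difference of a sequence supported in the same interval. This controls its square function.
\item To obtain molecules we cut a reproducing formula into pieces, as in \cite{CF,CMS,BD}. Since $\ell^p\subset\ell^2$, all the series converge in Hilbert space. The pieces come from the stopping time for the conditional square function of a martingale \cite{Herz,Weisz}, so no maximal function or Whitney covering is needed.
\item One identity splits a molecule into atoms. It is the splitting used in \cite{HM,BD}, with the heat kernel replaced by a finitely supported kernel.
\end{itemize}

\item \textit{Besov and Triebel--Lizorkin spaces:} The spectral cutoffs of $\sD$ are themselves a smooth dyadic decomposition of the circle. Part (b) thus says that the spaces do not depend on the decomposition. We prove this by the classical band-limited argument of \cite{Peetre,Triebel}, in the pointwise form of \cite{Mar}. No atoms, molecules or heat kernels enter.

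\item \textit{Applications:} The same pointwise inequality reduces the spectral multiplier theorem of \cite{BD} to positive convolution operators, which we treat in the manner of Z\'o \cite{Zo}. The bounds for the Riesz transforms can be read off from their symbols.
\end{enumerate}

Section 2 contains two lemmas. Parts (a) and (b) of Theorem \ref{main} are proved in Sections 3 and 4, and the applications in Section 5. We do not reprove the molecular decompositions of the Besov and Triebel--Lizorkin spaces, since they are no longer needed.

The notation $A\les B$ means $A\le CB$ with $C$ depending only on fixed parameters, and $A\sim B$ means $A\les B\les A$.

\section{Kernel estimates for the heat semigroup and for localized multipliers}

Our notation is the following.
\begin{itemize}
\item $\mathbb N=\{0,1,\ldots\}$, $Df(n)=f(n+1)-f(n)$ and $D^*f(n)=f(n)-f(n-1)$.
\item An interval $I\subset\ZZ$ has cardinality $|I|$ and length $\ell(I)=|I|-1$. The set $\lambda I$ consists of the integers in the concentric real interval of length $\lambda\ell(I)$. We put $S_0(I)=I$ and $S_j(I)=2^jI\setminus2^{j-1}I$ for $j\ge1$.
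\item $\mathcal S$, $\mathcal S'$ and $\mathcal P$ are the rapidly decreasing sequences, the sequences of polynomial growth and the polynomials on $\ZZ$.
\item The circle $\TT=\mathbb R/2\pi\ZZ$ is represented by $[-\pi,\pi]$, and $\widehat f(\theta)=\sum_nf(n)e^{in\theta}$. This transform identifies $\mathcal S$ with $C^\infty(\TT)$, $\mathcal S'$ with the distributions on $\TT$, and $\mathcal P$ with those supported at $0$.
\item The operator with symbol $\mm$ is $T_\mm f=\mm^\vee*f$, where $\mm^\vee(n)=\frac1{2\pi}\int_\TT\mm(\theta)e^{-in\theta}d\theta$.
\item $\MM_rf(n)=\sup_{I\ni n}\big(|I|^{-1}\sum_{m\in I}|f(m)|^r\big)^{1/r}$.
\end{itemize}
The operator $\Dd$ has symbol $\omega^2$, and $F(\sD)$ has symbol $F(\omega)$, where
\[
\omega(\theta)=2|\sin(\theta/2)|\sim|\theta|.
\]

\subsection{The heat kernel}
Let $h_t$ be the convolution kernel of $e^{-t\Dd}$. A standard shift of contour gives all that we need.

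\begin{lemma}\label{heat}
Fix $k,l\in\mathbb N$. For $t>0$, $\tau=1+t$ and $n\in\ZZ$,
\[
|D^k\Dd^lh_{t^2}(n)|\les\tau^{-1-k-2l}e^{-|n|/\tau}.
\]
\end{lemma}
\begin{proof}
We have
\[
D^k\Dd^lh_{t^2}(n)=\frac1{2\pi}\int_{-\pi}^\pi(e^{-i\theta}-1)^k(2-2\cos\theta)^le^{-2t^2(1-\cos\theta)}e^{-in\theta}\,d\theta.
\]
The integrand is entire and periodic, so we may replace $\theta$ by $\theta+iy$, where $|y|=1/\tau$ and $ny\le0$. Now $\operatorname{Re}(1-\cos(\theta+iy))\ge1-\cos\theta-y^2$ and $t|y|\le1$. The new integrand is therefore $\les(|\theta|+1/\tau)^{k+2l}e^{-c\tau^2\theta^2}e^{-|n|/\tau}$ on $[-\pi,\pi]$, for some $c>0$. Integrate in $\theta$.
\end{proof}

\subsection{Localized multipliers}
Fix $c_0\ge1$ and let $E_j=\{\theta\in\TT:|\theta|\le c_02^j\}$ for integers $j\le0$. Consider symbols $\mm\in C^\infty(\TT)$ with
\begin{equation}\label{symbol}
\operatorname{supp}\mm\subset E_j,\qquad|\mm^{(l)}|\le C_l2^{-jl}\quad(l\in\mathbb N).
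\end{equation}
Integration by parts gives, for each $N>0$,
\begin{equation}\label{decay}
|\mm^\vee(n)|\les2^j(1+2^j|n|)^{-N}.
\end{equation}

\begin{lemma}\label{band}
Let $0<r\le1$, and let $g\in\ell^\infty$ satisfy $\operatorname{supp}\widehat g\subset E_j$.
\begin{enumerate}[\rm (a)]
\item If $k\in\ell^1$ and $\operatorname{supp}\widehat k\subset E_j$, then $|k*g|^r\les2^{j(1-r)}\,|k|^r*|g|^r$.
\item If $\mm$ satisfies \eqref{symbol}, then $|T_\mm g|^r\les v_j*|g|^r\les(\MM_rg)^r$, where $v_j(n)=2^j(1+2^j|n|)^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $n$ and put $u(m)=k(m)g(n-m)$. Then $u\in\ell^1$, and $\widehat u$ is supported in $E_j-E_j$, a set of measure $\les2^j$. Fourier inversion gives $\|u\|_\infty\les2^j\|u\|_1$, so
\[
\|u\|_1\le\|u\|_\infty^{1-r}\|u\|_r^r\les2^{j(1-r)}\|u\|_1^{1-r}\|u\|_r^r.
\]
Since $|k*g(n)|\le\|u\|_1$, this proves (a). For (b), combine (a) with \eqref{decay} for $N=2/r$, and note that $v_j$ is even, decreasing in $|n|$, and has $\|v_j\|_1\les1$.
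\end{proof}

\section{Hardy spaces}

In this section $p$, $\epsilon$ and $M$ are as in Theorem \ref{main}(a); in particular $M\ge1$. For $f\in\mathcal S'$ put $Q_tf=t^2\Dd e^{-t^2\Dd}f$ and
\[
Sf(n)=S_{\Dd}f(n)=\Big(\int_0^\infty\sum_{|m-n|<t}|Q_tf(m)|^2\frac{dt}{t(t+1)}\Big)^{1/2}.
\]
The next two definitions are those of \cite{BD}.

\begin{definition}
A sequence $f\in\mathcal S'$ \emph{vanishes weakly at infinity} if, for each $k\in\mathbb N$, $(t\Dd)^ke^{-t\Dd}f\to0$ in $\mathcal S'$ as $t\to\infty$. The space $\HS$ consists of all such $f$ with finite quasi-norm $\|Sf\|_p$.
\end{definition}

\begin{definition}
An \emph{atom} is a sequence $a$ supported in an interval $I$, with $\|a\|_2\le|I|^{1/2-1/p}$ and $\sum_nn^\beta a(n)=0$ for all integers $0\le\beta\le1/p-1$. A \emph{molecule} is a sequence $a=\Dd^Mb$ such that, for some interval $I$ with $\ell(I)\ge1$,
\begin{equation}\label{molecule}
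\|\Dd^lb\|_{\ell^2(S_j(I))}\le2^{-j\epsilon}\ell(I)^{2(M-l)}|2^jI|^{1/2-1/p}\qquad(0\le l\le M,\ j\in\mathbb N).
\end{equation}
The spaces $H^p(\ZZ)$ and $\Hmol$ consist of the sums $f=\sum\lambda_ia_i$ in $\mathcal S'$, where $(\lambda_i)\in\ell^p$ and the $a_i$ are atoms or molecules, respectively. The quasi-norm of $f$ is the infimum of $\|(\lambda_i)\|_p$.
\end{definition}

The condition $\ell(I)\ge1$, implicit in \cite{BD}, ensures that the sets $S_j(I)$ cover $\ZZ$. By H\"older's inequality, atoms and molecules satisfy $\|a\|_1\le\|a\|_p\les1$. So the series $\sum\lambda_ia_i$ always converge absolutely in $\ell^1$, hence in $\ell^2$, and may be rearranged.

Let $\HH$ be the Hilbert space of functions on $\ZZ\times(0,\infty)$ with $\|A\|_\HH^2=\int_0^\infty\|A(\cdot,t)\|_2^2\frac{dt}t$. Since $\#\{n:|m-n|<t\}\sim t+1$,
\begin{equation}\label{L2}
\|Sf\|_2\sim\|(Q_tf)_{t>0}\|_\HH\qquad(f\in\mathcal S').
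\end{equation}
If $f\in\ell^2$, Plancherel's theorem shows that the right side is a constant multiple of $\|f\|_2$, and that $f$ vanishes weakly at infinity. With the Cauchy--Schwarz inequality in $t$, it also gives
\begin{equation}\label{synthesis}
\Big\|\int_0^\infty T_{\mm_t}A(\cdot,t)\frac{dt}t\Big\|_2\le\sup_\theta\Big(\int_0^\infty|\mm_t(\theta)|^2\frac{dt}t\Big)^{1/2}\|A\|_\HH.
\end{equation}
When the right side is finite, the integral on the left converges as an improper integral in $\ell^2$.

\subsection{The square function of an atom}

\begin{proposition}\label{step1}
$H^p(\ZZ)\hookrightarrow\HS$.
\end{proposition}
\begin{proof}
An atomic sum $f=\sum\lambda_ia_i$ converges in $\ell^2$. So $f$ vanishes weakly at infinity and $Sf\le\sum|\lambda_i|Sa_i$. It is thus enough to prove $\|Sa\|_p\les1$ for an atom $a$ on an interval $I$. Put $R=|I|$ and $K=\lfloor1/p\rfloor$; the moments of $a$ of order less than $K$ vanish.

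If $v$ is supported in $I$ and has sum zero, then $u(n)=\sum_{m<n}v(m)$ is supported in $I$, $Du=v$ and $\|u\|_1\le R\|v\|_1$. By summation by parts, passing from $v$ to $u$ uses up one vanishing moment. After $K$ steps we get
\[
a=D^Ku,\qquad\operatorname{supp}u\subset I,\qquad\|u\|_1\le R^{K+1-1/p}.
\]
Suppose that $d=\operatorname{dist}(n,I)\ge R$. For $|m-n|<t$, Lemma \ref{heat} gives
\[
|Q_ta(m)|=t^2|u*D^K\Dd h_{t^2}(m)|\les\|u\|_1\,t^2\tau^{-K-3}e^{-d/\tau}.
\]
Since $t\le\tau$, it follows that
\begin{equation}\label{tail}
Sa(n)\les\|u\|_1\Big(\int_0^\infty\tau^{-2K-3}e^{-2d/\tau}d\tau\Big)^{1/2}\les R^{K+1-1/p}d^{-K-1}.
\end{equation}
As $(K+1)p>1$, these $n$ contribute $O(1)$ to $\|Sa\|_p^p$. There are fewer than $3R$ other points. By H\"older's inequality and \eqref{L2}, they contribute at most $(3R)^{1-p/2}\|Sa\|_2^p\les1$.
\end{proof}

\subsection{Decomposition into molecules}

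\begin{proposition}\label{step2}
$\HS\hookrightarrow\Hmol$.
\end{proposition}
\begin{proof}
Let $f\in\HS$ and $\Phi(m,t)=Q_tf(m)$. Since $\|Sf\|_2\le\|Sf\|_p$, \eqref{L2} gives $\Phi\in\HH$.

\smallskip
\noindent\textbf{Step 1: the reproducing formula.} By \eqref{synthesis}, the operator
\[
\Pi A=c_M\int_0^\infty(t^2\Dd)^Me^{-t^2\Dd}A(\cdot,t)\frac{dt}t,\qquad c_M=\frac{2^{M+2}}{M!},
\]
is bounded from $\HH$ to $\ell^2$. The function $E(x)=e^{-2x}\sum_{k=0}^M(2x)^k/k!$ satisfies $-2xE'(x)=c_Mx^{M+1}e^{-2x}$. Hence
\[
c_M\int_\delta^{1/\delta}(t^2\Dd)^Me^{-t^2\Dd}Q_tf\,\frac{dt}t=E(\delta^2\Dd)f-E(\delta^{-2}\Dd)f.
\]
This is valid for $f\in\mathcal S'$, because the kernels decay exponentially, uniformly for bounded $t$ (Lemma \ref{heat}). Let $\delta\to0$. The first term on the right tends pointwise to $f$ by dominated convergence. The second tends to $0$ because $f$ vanishes weakly at infinity. Thus $f=\Pi\Phi$.

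\smallskip
\noindent\textbf{Step 2: the stopping time.} Let $I$ run over the dyadic intervals $[2^im,2^i(m+1))\cap\ZZ$, with $i\in\mathbb N$ and $m\in\ZZ$. Put $W_I=I\times(|I|,2|I|]$ if $|I|\ge2$, and $W_I=I\times(0,2]$ if $|I|=1$. These boxes partition $\ZZ\times(0,\infty)$. Define
\[
e_I=\|\Phi1_{W_I}\|_\HH^2,\qquad\gamma_I=\Big(\sum_{I'\supseteq I}\frac{e_{I'}}{|I'|}\Big)^{1/2}.
\]
If $n\in I'$ and $(m,t)\in W_{I'}$, then $|m-n|<t$ and $t+1\le3|I'|$. Therefore $\gamma_I\le2Sf(n)$ for every $n\in I$.

For $k\in\ZZ$, every dyadic interval $J$ with $\gamma_J>2^k$ thus lies in the finite set $\{Sf>2^{k-1}\}$. Let $\mathcal J_k$ be the family of maximal such intervals, and put $\lambda_{k,J}=2^{k+1}|J|^{1/p}$. The members of $\mathcal J_k$ are disjoint, so
\begin{equation}\label{coefficients}
\sum_k\sum_{J\in\mathcal J_k}\lambda_{k,J}^p\le\sum_k2^{(k+1)p}\,\#\{Sf>2^{k-1}\}\les\|Sf\|_p^p.
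\end{equation}
For $J\in\mathcal J_k$ let $\mathcal B_{k,J}=\{I\subseteq J:2^k<\gamma_I\le2^{k+1}\}$ and $\Phi_{k,J}=\sum_{I\in\mathcal B_{k,J}}\Phi1_{W_I}$. Each $I$ with $e_I>0$ belongs to exactly one of these families. Hence $\Phi=\sum\Phi_{k,J}$ in $\HH$, and $f=\sum\Pi\Phi_{k,J}$ in $\ell^2$. Moreover,
\begin{equation}\label{energy}
\|\Phi_{k,J}\|_\HH^2=\sum_{n\in J}\ \sum_{I\in\mathcal B_{k,J},\,I\ni n}\frac{e_I}{|I|}\le4^{k+1}|J|,
\end{equation}
since a nonempty inner sum is at most $\gamma_I^2$ for the smallest $I$ occurring in it.

\smallskip
\noindent\textbf{Step 3: the pieces are molecules.} Let $A=\Phi_{k,J}/\lambda_{k,J}$ and $R=|J|$. Then $A$ is supported in $J\times(0,2R]$, and $\|A\|_\HH\le R^{1/2-1/p}$ by \eqref{energy}. In view of \eqref{coefficients}, it remains to show that $\Pi A$ is a bounded multiple of a molecule. We take $I=\{n:\operatorname{dist}(n,J)\le R\}$ and write
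\[
\Pi A=\Dd^Mb,\qquad b=c_M\int_0^{2R}t^{2M}e^{-t^2\Dd}A(\cdot,t)\frac{dt}t.
\]
Let $0\le l\le M$. Since $\int_0^{2R}(t^{2M}\omega^{2l}e^{-t^2\omega^2})^2\frac{dt}t\les R^{4(M-l)}$, inequality \eqref{synthesis} gives $\|\Dd^lb\|_2\les R^{2(M-l)+1/2-1/p}$. Up to a constant, this implies \eqref{molecule} for $j=0$.

Now let $j\ge1$ and $n\in S_j(I)$, so that $\operatorname{dist}(n,J)\ge2^{j-1}R$. Fix $N\ge\max\{2M+1,1/p+\epsilon\}$. For $m\in J$ and $t\le2R$, Lemma \ref{heat} gives
\[
|\Dd^lh_{t^2}(n-m)|\les\tau^{N-1-2l}(2^jR)^{-N}\les2^{-jN}R^{-1-2l}.
\]
By the Cauchy--Schwarz inequality, $\int_0^{2R}t^{2M}\|A(\cdot,t)\|_1\frac{dt}t\les R^{2M+1-1/p}$. Therefore
\[
|\Dd^lb(n)|\les2^{-jN}R^{2(M-l)-1/p}\le2^{-j\epsilon}R^{2(M-l)}(2^jR)^{-1/p}.
\]
Since $|2^jI|\sim2^jR$, we obtain \eqref{molecule} up to a constant.
\end{proof}

\subsection{Return to the classical Hardy spaces}

\begin{proposition}\label{step3}
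$\Hmol\hookrightarrow H^p(\ZZ)$.
\end{proposition}
\begin{proof}
Let $a=\Dd^Mb$ be a molecule for $I$, and let $R=|I|$. Consider the trigonometric polynomials
\[
v(\theta)=\Big|\frac1R\sum_{n=0}^{R-1}e^{in\theta}\Big|^{2M},\qquad u=(1-v)^M,
\]
whose degrees are $O(R)$. We have $0\le v\le\min\{1,(R\omega/2)^{-2M}\}$ and $1-v=O(\theta^2)$. Consequently
\[
0\le u\le1,\qquad0\le(1-u)\omega^{2M}\le Mv\,\omega^{2M}\les R^{-2M},
\]
and both $u$ and $(1-u)\omega^{2M}$ are $O(\theta^{2M})$ at $0$. By \eqref{molecule}, $a$ and $b$ lie in $\ell^2$, and so in $\ell^2$
\[
a=\sum_{j\ge0}a_j,\qquad a_j=T_u\big(a1_{S_j(I)}\big)+T_{(1-u)\omega^{2M}}\big(b1_{S_j(I)}\big).
\]
Each $a_j$ is supported in an interval of cardinality $\sim2^jR$. The cases $l=M$ and $l=0$ of \eqref{molecule} give $\|a_j\|_2\les2^{-j\epsilon}(2^jR)^{1/2-1/p}$. Finally $\widehat{a_j}=O(\theta^{2M})$, so the moments of $a_j$ of order less than $2M$ vanish. Since $2M>1/p-1$, $a_j$ is $C2^{-j\epsilon}$ times an atom. As $\sum_j2^{-j\epsilon p}<\infty$, the proposition follows.
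\end{proof}

Propositions \ref{step1}, \ref{step2} and \ref{step3} prove Theorem \ref{main}(a).

\section{Besov and Triebel--Lizorkin spaces}

Let $\alpha,p,q$ be as in Theorem \ref{main}(b). For a family $(g_j)_{j\le0}$ of sequences, let $\|(g_j)\|_X$ denote
\[
\Big(\sum_j\big(2^{j\alpha}\|g_j\|_p\big)^q\Big)^{1/q}\qquad\text{or}\qquad\Big\|\Big(\sum_j|2^{j\alpha}g_j|^q\Big)^{1/q}\Big\|_p
\]
in the Besov and the Triebel--Lizorkin case respectively, with a supremum if $q=\infty$. The Hardy--Littlewood and Fefferman--Stein inequalities (see \cite{GLY} for spaces of homogeneous type) state that
\begin{equation}\label{FS}
\|(\MM_rg_j)\|_X\les\|(g_j)\|_X,\qquad0<r<\min\{p,q\}.
\end{equation}

\begin{definition}
A \emph{dyadic system} is a family $(\mm_j)_{j\le0}$ in $C^\infty(\TT)$ such that, with constants independent of $j$,
\[
\operatorname{supp}\mm_j\subset\{c_0^{-1}2^j\le|\theta|\le c_02^j\},\qquad|\mm_j^{(l)}|\le C_l2^{-jl}\quad(l\in\mathbb N).
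\]
It is \emph{complete} if $\sum_j\widetilde\mm_j\mm_j=1$ on $\TT\setminus\{0\}$ for some dyadic system $(\widetilde\mm_j)$.
\end{definition}

The classical spaces $\B^\alpha_{p,q}(\ZZ)$ and $\F^\alpha_{p,q}(\ZZ)$ consist of the $f\in\mathcal S'/\mathcal P$ with $\|(\varphi_j*f)\|_X<\infty$, where $(\varphi_j,\widetilde\varphi_j)_{j\le0}$ is an admissible pair in the sense of \cite{Sun} and \cite[Section 4.2]{BD}. This means that the Fourier transforms $\mm_j,\widetilde\mm_j$ of $\varphi_j,\widetilde\varphi_j$ form dyadic systems supported in $\{2^{j-2}\pi\le|\theta|\le2^j\pi\}$, that $\sum_j\overline{\mm_j}\,\widetilde\mm_j=1$ off $0$, and that they obey a lower bound which we shall not use. (The index $j=0$ must be included for the supports to cover $\TT\setminus\{0\}$.) Taking conjugates, we see that $(\widehat{\varphi_j})$ is complete.

Next let $\psi\in C_c^\infty(\mathbb R)$ be supported in $[2,8]$, with $\sum_{j\in\ZZ}\psi_j=1$ on $(0,\infty)$, where $\psi_j=\psi(2^{-j}\cdot)$. The spaces $\B^{\alpha,\Dd}_{p,q}(\ZZ)$ and $\F^{\alpha,\Dd}_{p,q}(\ZZ)$ consist of the $f\in\mathcal S'/\mathcal P$ with $\|(\psi_j(\sD)f)\|_X<\infty$. Note that $\psi_j(\omega)=0$ for $j\ge0$, because $\omega\le2$.

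\subsection{Coincidence with the classical spaces}

\begin{lemma}\label{compare}
If $(\mu_j)$ and $(\mm_j)$ are dyadic systems and $(\mm_j)$ is complete, then
\[
\|(T_{\mu_j}f)\|_X\les\|(T_{\mm_j}f)\|_X\qquad(f\in\mathcal S').
\]
\end{lemma}
\begin{proof}
We may assume that the right side is finite, so that $g_i=T_{\mm_i}f\in\ell^p\subset\ell^\infty$. By the support conditions there is a fixed $L$ with $\mu_j=\sum_{i\le0,\,|i-j|\le L}\mu_j\widetilde\mm_i\mm_i$. In this sum $\mu_j\widetilde\mm_i$ satisfies \eqref{symbol} at the scale $2^i$. For $r<\min\{1,p,q\}$, Lemma \ref{band}(b) therefore gives
\[
|T_{\mu_j}f|\les\sum_{i\le0,\,|i-j|\le L}\MM_rg_i.
\]
Now apply \eqref{FS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix a smooth function $\chi$ supported in $[1,16]$ and equal to $1$ on $[2,8]$, and put $\chi_j=\chi(2^{-j}\cdot)$. On $\TT\setminus\{0\}$, the function $\omega\sim|\theta|$ is smooth and each of its derivatives is bounded. Since $2^{-j}\ge1$, the chain rule shows that $(\psi_j(\omega))_{j\le0}$ and $(\chi_j(\omega))_{j\le0}$ are dyadic systems. Also $\sum_{j\le0}\chi_j(\omega)\psi_j(\omega)=1$ off $0$. Thus $(\psi_j(\omega))$ and $(\widehat{\varphi_j})$ are both complete, and Lemma \ref{compare} applies in both directions.
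\end{proof}

\subsection{The Hardy spaces in the Triebel--Lizorkin scale}
Theorem \ref{main} is now proved. We add one more identification from \cite{BD}, so that the applications also cover $H^p(\ZZ)$.

\begin{proposition}
For $0<p\le1$, the map $f\mapsto f+\mathcal P$ is an isomorphism of $H^p(\ZZ)$ onto $\F^0_{p,2}(\ZZ)$.
\end{proposition}
\begin{proof}
Write $g_j=\psi_j(\sD)f$ and $\mathcal Gf=(\sum_j|g_j|^2)^{1/2}$; the operator $\mathcal G$ is bounded on $\ell^2$. In the notation of Proposition \ref{step1}, \eqref{decay} applied to $2^{-jK}(e^{-i\theta}-1)^K\psi_j(\omega)$ gives
\[
|\psi_j(\sD)a(n)|\les\|u\|_12^{j(K+1)}(1+2^jd)^{-K-2}.
\]
Summing in $j$, we get \eqref{tail} for $\mathcal Ga$. As before, $\|\mathcal Gf\|_p\les\|f\|_{H^p(\ZZ)}$.

Conversely, let $\mathcal Gf\in\ell^p\subset\ell^2$. Then $\sum g_j$ converges in $\ell^2$ and differs from $f$ by a polynomial, so we may assume $f=\sum g_j\in\ell^2$. Put $\kappa(x)=x^2(1+x)^{-4}$. For integers $|m|<t$, the symbols $\kappa(2^jt)^{-1}e^{-im\theta}t^2\omega^2e^{-t^2\omega^2}\chi_j(\omega)$ satisfy \eqref{symbol} uniformly. By Lemma \ref{band}(b),
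\[
|Q_tf(n+m)|\les\sum_j\kappa(2^jt)\MM_{p/2}g_j(n).
\]
The Cauchy--Schwarz inequality now gives $(Sf)^2\les\sum_j(\MM_{p/2}g_j)^2$. By Theorem \ref{main}(a) and \eqref{FS}, $\|f\|_{H^p(\ZZ)}\les\|\mathcal Gf\|_p$.
\end{proof}

\section{Applications}

Let $\alpha,p,q$ be as in Theorem \ref{main}(b). To define operators on $\mathcal S'/\mathcal P$, we regard it as usual as the dual of $\mathcal S_\infty=\bigcap_N\Dd^N\mathcal S$. The Fourier image of $\mathcal S_\infty$ consists of the smooth functions vanishing to infinite order at $0$.

\subsection{Spectral multipliers}
Fix a nonzero smooth function $\eta$ supported in $[2,8]$, and let $W^s_\rho$ be the $L^\rho$ Sobolev space of order $s$ on $\mathbb R$.

\begin{theorem}\label{multiplier}
Let $4<\rho\le\infty$ and $s>\frac1{\min\{1,p,q\}}-\frac12$. Let $F$ be a bounded Borel function on $[0,\infty)$ with
\[
\|F\|_*=\sup_{t>0}\|\eta\,F(t\cdot)\|_{W^s_\rho}<\infty.
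\]
Then $F(\sD)$ is bounded on $\B^\alpha_{p,q}(\ZZ)$ and on $\F^\alpha_{p,q}(\ZZ)$, with norm $\les\|F\|_*$.
\end{theorem}

For $p,q<\infty$ this is \cite[Theorem 5.1]{BD}. In the arXiv version the supremum in that statement is printed over $t\ge1/2$, which does not involve the values of $F$ on $(0,1)$. It has to be read over $t>0$, as in the proof given there.

We use the vector-valued Calder\'on--Zygmund theorem (\cite{BCP}, and \cite{GLY} for spaces of homogeneous type) in the following form. \emph{Let $1<P<\infty$ and $1<Q\le\infty$, and suppose that}
\begin{equation}\label{CZ}
\sup_j\|K_j\|_1+\sup_{m\ne0}\sum_{|n|\ge2|m|}\sup_j|K_j(n-m)-K_j(n)|\le B.
\end{equation}
\emph{Then $(u_j)\mapsto(K_j*u_j)$ has norm at most $C_{P,Q}B$ on $\ell^P(\ZZ;\ell^Q)$.} The first term in \eqref{CZ} provides the initial bound on $\ell^Q(\ZZ;\ell^Q)$, and the second is H\"ormander's condition.

We first estimate the kernel $k_j$ of $(\chi_jF)(\sD)$. The use of H\"older's inequality with $\rho>4$ is taken from \cite[Section 2.2]{BD}.

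\begin{lemma}\label{weighted}
Let $z_j(n)=1+2^j|n|$. For $0<\sigma<s$ and $j\le0$, we have $\|z_j^\sigma k_j\|_2\les2^{j/2}\|F\|_*$.
\end{lemma}
\begin{proof}
For a function $G$ on $\mathbb R$ let $k[G]=\big((\chi G)(2^{-j}\omega)\big)^\vee$. For $N\in\mathbb N$, Plancherel's theorem, the chain rule and the substitution $y=2^{-j}\omega(\theta)$ give
\[
\|z_j^Nk[G]\|_2^2\les2^j\sum_{l\le N}\int_1^{\min\{16,2^{1-j}\}}\frac{|G^{(l)}(y)|^2\,dy}{\sqrt{1-4^{j-1}y^2}}\les2^j\sum_{l\le N}\|G^{(l)}\|_{L^\rho}^2.
\]
The last step is H\"older's inequality: the exponent conjugate to $\rho/2$ is less than $2$, so the corresponding norm of the weight is bounded uniformly in $j$.

Fix an integer $N>s$. The Littlewood--Paley decomposition $G=\sum_{i\ge0}G_i$ on $\mathbb R$ satisfies $\|G_i^{(l)}\|_{L^\rho}\les2^{i(l-s)}\|G\|_{W^s_\rho}$. Since $z_j^\sigma\le2^{i\sigma}+2^{i(\sigma-N)}z_j^N$, the estimates of orders $0$ and $N$ yield
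\[
\|z_j^\sigma k[G]\|_2\les2^{j/2}\sum_{i\ge0}2^{i(\sigma-s)}\|G\|_{W^s_\rho}\les2^{j/2}\|G\|_{W^s_\rho}.
\]
Take $G=\zeta F(2^j\cdot)$, where $\zeta\in C_c^\infty(0,\infty)$ equals $1$ on $[1,16]$. Then $k[G]=k_j$. Also $\|G\|_{W^s_\rho}\les\|F\|_*$, because $\zeta$ is a finite sum of smooth multiples of dilates of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiplier}]
Normalize $\|F\|_*=1$. Choose $r<\min\{1,p,q\}$ and $\sigma$ with $1/r-1/2<\sigma<s$, and then $0<\delta<1$ with $\sigma r-\delta>1-r/2$. Put $w_j=2^{j(1-r)}|k_j|^r$. By H\"older's inequality and Lemma \ref{weighted},
\[
\|z_j^\delta w_j\|_1\le2^{j(1-r)}\|z_j^\sigma k_j\|_2^r\,\big\|z_j^{\delta-\sigma r}\big\|_{2/(2-r)}\les1.
\]
In particular $k_j\in\ell^r\subset\ell^1$. Let $g_j=\psi_j(\sD)f$, with $\|(g_j)\|_X<\infty$. Apply Lemma \ref{band}(a), and then Lemma \ref{band}(b) to $g_j=\chi_j(\sD)g_j$. This gives
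\[
|k_j*g_j|^r\les w_j*|g_j|^r\les K_j*|g_j|^r,\qquad K_j=w_j*v_j.
\]
The weight $z_j$ is submultiplicative, $\|z_j^\delta v_j\|_1\les1$ and $\|Dv_j\|_1\les2^j$. Hence $\|z_j^\delta K_j\|_1\les1$ and $\|DK_j\|_1\les2^j$, so that
\[
\sum_{|n|\ge2|m|}|K_j(n-m)-K_j(n)|\les\min\{2^j|m|,(2^j|m|)^{-\delta}\}.
\]
Summing in $j$ gives \eqref{CZ} with $B\les1$. Take $u_j=|2^{j\alpha}g_j|^r$, $P=p/r$ and $Q=q/r$. Young's inequality in the Besov case, and the Calder\'on--Zygmund theorem in the Triebel--Lizorkin case, now give
\begin{equation}\label{final}
\|(k_j*g_j)\|_X\les\|(g_j)\|_X.
\end{equation}

Finally, the operator is given by $F(\sD)f=\sum_jk_j*g_j$, which agrees with the spectral definition when $f\in\ell^2$. The series converges in $\mathcal S'/\mathcal P$. Indeed, its $j$th term is fixed by $\chi_j(\sD)$ and is $O(2^{-j\alpha})$ in $\ell^\infty$ by \eqref{final}, while \eqref{decay} gives $\|\chi_j(\sD)\Dd^N\phi\|_1\les4^{jN}\|\phi\|_1$ for every $N$. Since $\psi_j(\sD)F(\sD)f=k_j*g_j$, inequality \eqref{final} is the required bound.
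\end{proof}

\subsection{Riesz transforms}
The operator $\Dd^{-1/2}$ acts on $\mathcal S_\infty$ with symbol $1/\omega$, and on $\mathcal S'/\mathcal P$ by duality. The next statement contains \cite[Theorem 5.4]{BD}.

\begin{theorem}
The operators $D\Dd^{-1/2}$ and $D^*\Dd^{-1/2}$ are bounded on $\B^\alpha_{p,q}(\ZZ)$ and on $\F^\alpha_{p,q}(\ZZ)$.
\end{theorem}
\begin{proof}
For $0<\theta<2\pi$ their symbols are $-ie^{-i\theta/2}$ and $-ie^{i\theta/2}$, whose derivatives are all bounded. Multiplying $(\psi_j(\omega))$ by either symbol therefore gives a dyadic system, and Lemma \ref{compare} applies.
\end{proof}

\end{document}
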